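# A short proof of Hossain's description of forking in regular ordered Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hossain proved that forking in a divisible ordered Abelian group is detected by closed intervals, one element at a time. He deduced a description of forking, dividing and invariance in every regular ordered Abelian group. We give a short proof of both results. The valuations, normal forms and block extensions of the original argument are replaced by one elementary lemma on intervals and a maximal invariant cone. Beyond basic model theory, only quantifier elimination is used.

# Introduction

## Background and motivation

In the theory DOAG of non-trivial divisible ordered Abelian groups, the type of a tuple is determined by the cuts of its linear combinations. It is easy to decide whether one cut has an invariant global extension. The difficulty is to choose such extensions for all linear combinations at once, compatibly with addition.

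Hossain showed that this is always possible, and extended the result to regular ordered Abelian groups. This is the theorem of [Hos23] and of Chapters 3 and 4 of the thesis [Hos24], and it is the theorem reproved here.

## Earlier work and the present contribution

Before Hossain, Dolich [Dol04] had described forking in o-minimal expansions of real closed fields, and Simon [Sim11] had treated one variable in dp-minimal ordered structures. The case of DOAG over an Archimedean-complete base follows from [HHM08].

Hossain's is the only proof of the general statement known to us. It classifies cuts and constructs three group valuations. It then puts the tuple in a normal form with five properties, extends the type of each block of that form, and glues the extensions by weak orthogonality and tensor products [Hos24, §§3.2–3.4].

We do not decompose the tuple. We take all conjugates of the linear inequalities that it satisfies, and prove two things.

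1. These inequalities are jointly consistent. This comes from cutting an interval into equal parts (Lemma 2.2).
2. A maximal consistent invariant set of inequalities is complete, because the conjugates of a single inequality are nested (Lemma 2.4).

Several ingredients are borrowed. Testing linear inequalities on their positive combinations is the idea of Farkas' lemma. Lemma 2.4 adapts the classical argument that extends a partial order on a torsion-free Abelian group to a total one [Fuc50]; see [Pru13] for another equivariant extension theorem. Lemma 2.2 is similar in spirit to the o-minimal theorem that a closed bounded set which does not fork over a model has a point in it [Dol04, PP07]. None of these results is invoked.

For regular groups we follow Hossain in treating the order and each prime separately. The congruence types of §3.3 are his, and the easy converse in §3.5 is close to his. All of it is proved below.

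Hossain's method also classifies all the invariant extensions of a type. That further result, and the later chapters of the thesis, are not considered here.

## Statement of the results

The independence relations are recalled in Section 1.

**Theorem 1** ([Hos24, Theorem 3.1.5]). *Let $M\models\mathrm{DOAG}$, and let $B\geqslant A\leqslant C$ be small $\mathbb Q$-subspaces of $M$. Each of $C\downarrow^{\mathbf{inv}}_A B$, $C\downarrow^{\mathbf f}_A B$ and $C\downarrow^{\mathbf d}_A B$ is equivalent to the following condition: every closed interval with endpoints in $B$ that meets $C$ also meets $A$.*

An ordered Abelian group $M$ is *regular* if, for each $k>0$, every interval with at least $k$ elements meets $kM$. Let $\mathbf 1$ be the least positive element of $M$ if there is one, and $0$ otherwise. A prime $l$ has *finite* or *infinite index* according to the size of $M/lM$.

**Theorem 2** ([Hos24, Theorem 4.4.1], [Hos23, Theorem 1]). *Let $M$ be regular, $A,B\subseteq M$ and $c\in M^n$. Suppose that $M$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa>\max(|AB|,2^{\aleph_0})$. Let $C$ be the group generated by $c$. Let $A'$ and $B'$ be the least pure subgroups containing $A\cup\{\mathbf 1\}$ and $AB\cup\{\mathbf 1\}$ respectively. The following are equivalent:*

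1. *$\mathrm{tp}(c/AB)$ has a global extension invariant under $\mathrm{Aut}(M^{eq}/A\cup\mathrm{acl}^{eq}(\varnothing))$.*
2. *$c\downarrow^{\mathbf{bo}}_A B$.*
3. *$c\downarrow^{\mathbf f}_A B$.*
4. *$c\downarrow^{\mathbf d}_A B$.*
5. *Both of the following hold.*
   - **(C1)** *Every closed interval with endpoints in $B'$ that meets $C$ also meets the divisible hull $\mathrm{div}(A')$.*
   - **(C2)** *$(C+l^NM)\cap(B'+l^NM)\subseteq A'+l^NM$ for all primes $l$ of infinite index and all $N>0$.*

*Furthermore, $c\downarrow^{\mathbf{inv}}_A B$ is equivalent to (C1) and (C2) together with:*

- **(C3)** *$C\subseteq A'+l^NM$ for all primes $l$ of finite index and all $N>0$.*

Remark 3.10 compares this wording with the printed one.

# General notation

Throughout, $M$ is a non-trivial ordered Abelian group that is $\kappa$-saturated and strongly $\kappa$-homogeneous, with $\kappa$ uncountable. *Small* means of size less than $\kappa$. A *global* type is a complete type over $M$. We write $AB$ for $A\cup B$, $\lambda\cdot x$ for $\sum_i\lambda_ix_i$, and $y\equiv z \pmod r$ for $y-z\in rM$. A tuple is *free* over a $\mathbb Q$-subspace if it is linearly independent modulo that subspace.

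# 1. Preliminaries on independence

We write $c\downarrow^{\mathbf f}_AB$ and $c\downarrow^{\mathbf d}_AB$ when $\mathrm{tp}(c/AB)$ does not fork, respectively divide, over $A$. We write $c\downarrow^{\mathbf{inv}}_AB$ and $c\downarrow^{\mathbf{bo}}_AB$ when it has a global extension whose orbit under $\mathrm{Aut}(M/A)$ is a point, respectively small. A set is independent when all its finite tuples are.

**Fact 1.1.** *We have ${\downarrow^{\mathbf{inv}}}\subseteq{\downarrow^{\mathbf{bo}}}\subseteq{\downarrow^{\mathbf f}}\subseteq{\downarrow^{\mathbf d}}$.*

*Proof.* Only the middle inclusion needs an argument. A global type $p$ that forks over $A$ contains a formula that divides over $A$. For some $k$, this formula has a $k$-inconsistent family of $\kappa$ conjugates. Each of them lies in a conjugate of $p$, and no type contains $k$ of them. So the orbit of $p$ is not small. □

*Remark 1.2.* Let $G\leqslant\mathrm{Aut}(M/A)$, and let $c'$ be a subtuple of $c$ with $c\subseteq\mathrm{dcl}(Ac')$. If $\mathrm{tp}(c'/AB)$ has a $G$-invariant global extension, then so does $\mathrm{tp}(c/AB)$: take its image under an $A$-definable map sending $c'$ to $c$.

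# 2. Divisible ordered Abelian groups

## 2.1 Cut-independence

**Assumptions 2.1.** In §§2.1–2.2, $D$ is an ordered $\mathbb Q$-vector space with subspaces $A\leqslant B$. A group $G$ acts on $D$ by order-preserving linear maps that fix $A$ pointwise. The tuple $c\in D^n$ is free over $A$, and $C$ is the span of $A$ and $c$. We assume *cut-independence*: every closed interval with endpoints in $B$ that meets $C$ also meets $A$.

The intervals $[b,b]$ show that $B\cap C=A$. Hence $c$ is also free over $B$.

**Lemma 2.2.** *Let $u_1,\dots,u_k\in C$ have sum $0$, where $k\geqslant1$, and let $b_i\in B$ satisfy $b_i<u_i$. Then there are $a_1,\dots,a_k\in A$ with sum $0$ such that $b_i\leqslant a_i$ for all $i$, with at least one inequality strict.*

*Proof.* Put $d=\sum_i(u_i-b_i)>0$. Since $d=-\sum_ib_i$, we have $d\in B$. Renumber so that $u_k-b_k\geqslant d/k$.

For $i<k$, cut $[b_i,b_i+d]$ into $k^2$ closed intervals of equal length. Their endpoints lie in $B$. One of them contains $u_i$, so it contains some $a_i\in A$. Thus $b_i\leqslant a_i\leqslant u_i+d/k^2$. Put $a_k=-\sum_{i<k}a_i$. Then
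$$a_k\;\geqslant\;u_k-\frac{k-1}{k^2}\,d\;>\;u_k-\frac dk\;\geqslant\;b_k.\qquad\square$$

## 2.2 How to build an invariant order

Let $V=D\oplus\mathbb Qx_1\oplus\dots\oplus\mathbb Qx_n$ be the space of affine forms $\lambda\cdot x-m$, with $\lambda\in\mathbb Q^n$ and $m\in D$. Let $G$ act on $V$ by $\sigma(\lambda\cdot x-m)=\lambda\cdot x-\sigma(m)$.

**Definition 2.3.** A *cone* is a $G$-invariant subset of $V\setminus\{0\}$ that contains $D_{>0}$ and is closed under sums and positive rational multiples.

**Lemma 2.4.** *For every cone, there is a $G$-invariant total order on the vector space $V$ in which all elements of the cone are positive.*

*Proof.* By Zorn's lemma, enlarge the cone to a maximal one $P$. It suffices to show that $-v\in P$ whenever $v\notin P\cup\{0\}$. By maximality, the closure of $P\cup Gv$ under sums and positive multiples contains $0$. So
$$w+\sum_{i=1}^kq_i\,\sigma_i(v)=0$$
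for some $w\in P\cup\{0\}$, $k\geqslant1$, rationals $q_i>0$ and $\sigma_i\in G$.

The forms $\sigma_i(v)$ differ by elements of $D$, which is totally ordered. Renumber so that $\sigma_i(v)-\sigma_1(v)\in D_{\geqslant0}$ for all $i$. Then
$$-\Big(\sum_iq_i\Big)\sigma_1(v)=w+\sum_iq_i\big(\sigma_i(v)-\sigma_1(v)\big)\in P\cup\{0\}.$$
Since $v\neq0$, we get $-\sigma_1(v)\in P$, and hence $-v\in P$. □

**Proposition 2.5.** *The order of $D$ extends to a $G$-invariant total order on the vector space $V$ such that, for all $\lambda\in\mathbb Q^n$ and $b\in B$,*
$$\lambda\cdot x>b\iff\lambda\cdot c>b.$$

*Proof.* Consider the positive elements of $D$, together with the forms $\lambda\cdot x-\sigma(b)$ where $\sigma\in G$, $b\in B$ and $\lambda\cdot c>b$. Let $P$ be the set of their non-empty finite sums. It is a cone provided that $0\notin P$.

Suppose that $0\in P$. Then
$$e+\sum_{i=1}^k\big(\lambda_i\cdot x-\sigma_i(b_i)\big)=0,$$
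where $e\in D_{\geqslant0}$, $k\geqslant1$, $\sigma_i\in G$, $b_i\in B$, and the vectors $\lambda_i$ satisfy $\lambda_i\cdot c>b_i$. Comparing linear parts gives $\sum_i\lambda_i=0$. So Lemma 2.2 applies to $u_i=\lambda_i\cdot c$ and yields elements $a_i\in A$. Each $\sigma_i$ is increasing and fixes $a_i$, so
$$e=\sum_i\sigma_i(b_i)<\sum_ia_i=0,$$
a contradiction.

Lemma 2.4 now gives an invariant order extending that of $D$, in which $\lambda\cdot c>b$ implies $\lambda\cdot x>b$. For the converse we may assume $\lambda\neq0$. If $\lambda\cdot c>b$ fails, then $\lambda\cdot c<b$, because $c$ is free over $B$. The first implication, applied to $-\lambda$ and $-b$, gives $\lambda\cdot x<b$. □

## 2.3 Forking in DOAG

We use the classical fact that DOAG eliminates quantifiers in the language $\{+,-,0,<\}$.

*Proof of Theorem 1.* Assume the interval condition, and let $c$ be a finite tuple from $C$. By Remark 1.2 we may take $c$ free over $A$. Apply Proposition 2.5 with $D=M$ and $G=\mathrm{Aut}(M/A)$. By quantifier elimination, $M\preceq V$, and the type of $x$ over $M$ is $G$-invariant and extends $\mathrm{tp}(c/B)$. Thus $C\downarrow^{\mathbf{inv}}_AB$.

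Conversely, suppose that an interval $[b_1,b_2]$ with endpoints in $B$ meets $C$ and misses $A$. By saturation, some $b'>b_2$ has the same cut over $A$ as $b_1$. Choose $\sigma\in\mathrm{Aut}(M/A)$ with $\sigma(b_1)=b'$. The intervals $\sigma^j([b_1,b_2])$, $j<\omega$, are pairwise disjoint, so $C\downarrow^{\mathbf d}_AB$ fails. Fact 1.1 completes the proof. □

*Example 2.6.* Take $A=\mathbb Q$, $B=\mathbb Q+\mathbb Q\sqrt2$ and $c=(\sqrt2+\varepsilon,\sqrt2\,\varepsilon)$, with $\varepsilon$ a positive infinitesimal, as in [Hos24, Example 3.3.19]. The type of $c_2$ over $B$ has two invariant global extensions, and only one is compatible with an invariant extension for the pair. The cone finds it automatically. It contains $x_2-x_1+\sqrt2$, and it contains $x_1-\sqrt2-\delta$ for every infinitesimal $\delta\in M$. Adding them gives $x_2>\delta$.

# 3. Regular ordered Abelian groups

We keep the hypotheses and notation of Theorem 2. Note that $A'\subseteq\mathrm{dcl}(A)$ and $B'\subseteq\mathrm{dcl}(AB)$.

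## 3.1 Basic properties

**Fact 3.1** (Presburger in the discrete case; [Wei81]). *The complete theory of a regular ordered Abelian group eliminates quantifiers in the language consisting of $+,-,0,\mathbf 1,<$ and predicates for divisibility by prime powers.*

So a type over a subgroup $H\ni\mathbf 1$ is determined by the truth values of the formulas $\lambda\cdot x>h$ and $\lambda\cdot x\equiv h\pmod{l^N}$, for $\lambda\in\mathbb Z^n$ and $h\in H$.

Let $k$ be a non-zero integer of $l$-adic valuation $v$. Since $A'$ is pure, $M$ is torsion-free and $k/l^v$ is invertible modulo $l^N$, every $y\in M$ satisfies
$$ky\in A'+l^{v+N}M\iff y\in A'+l^NM.\tag{$*$}$$

The subspace $\mathbb Q\mathbf 1$ is convex in $\mathrm{div}(M)$. Put $\overline M=\mathrm{div}(M)/\mathbb Q\mathbf 1$, and write $\bar m$ for the class of $m$. By saturation $\overline M\neq0$, so $\overline M\models\mathrm{DOAG}$. Automorphisms of $M$ act on $\overline M$, and $\bar m<\bar m'$ implies $m<m'$. This quotient lets us treat dense and discrete groups together.

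**Lemma 3.2.** *Let $U\subseteq\overline M^{\,n}$ be open and non-empty, and let $N>0$. For each $l$ in a finite set of primes, let $e_l\in M^n$. Then some $y\in M^n$ satisfies $\bar y\in U$ and $y\equiv e_l\pmod{l^N}$ for all these $l$.*

*Proof.* Two distinct points of $\overline M$ can be written $\bar m/k<\bar m'/k$, with $m,m'\in M$ and $k>0$. The interval $[m,m']$ of $M$ is infinite, so by regularity it contains some $kz$ with $z\in M$. Then $\bar m/k\leqslant\bar z\leqslant\bar m'/k$. Hence the image of $M$ is dense in $\overline M$.

It follows that every coset $e+rM^n$ with $r>0$ has dense image in $\overline M^{\,n}$. By the Chinese remainder theorem, the given congruences define such a coset. □

## 3.2 The partial type for the order

**Assumptions 3.3.** Let $G$ be the group of all $\sigma\in\mathrm{Aut}(M/A)$ that fix every coset $c_i+l^NM$ with $l$ of finite index. In §§3.2–3.3, assume that (C1) and (C2) hold and that $c$ is free over $\mathrm{div}(A')$.

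We check Assumptions 2.1 for $\overline M$, the images of $\mathrm{div}(A')$ and $\mathrm{div}(B')$, and $\bar c$. Freeness is preserved because $\mathbb Q\mathbf 1\subseteq\mathrm{div}(A')$. Suppose that $\bar b_1\leqslant\bar u\leqslant\bar b_2$, where $b_1,b_2\in\mathrm{div}(B')$ and $u=a+\lambda\cdot c$ with $a\in\mathrm{div}(A')$, $\lambda\in\mathbb Q^n$. After changing $b_1,b_2$ by multiples of $\mathbf 1$, we have $b_1\leqslant u\leqslant b_2$. Subtract $a$, clear denominators and apply (C1). This shows that $[b_1,b_2]$ meets $\mathrm{div}(A')$, as required.

Let $V\supseteq\overline M$ be ordered as in Proposition 2.5. Define the set of formulas
$$p_<=\{\lambda\cdot x>m\;:\;\lambda\in\mathbb Z^n\setminus\{0\},\ m\in M,\ \text{and }\lambda\cdot x>\bar m\text{ in }V\}.$$
This set is $G$-invariant. For $\lambda\neq0$ and $m\in M$, it contains either $\lambda\cdot x>m$ or $-\lambda\cdot x>-m$, so it decides every inequality over $M$. Its formulas with $m\in B'$ are true of $c$.

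## 3.3 The partial type for a prime

For a prime $l$, let $p_l$ consist of the following formulas, for all $\lambda\in\mathbb Z^n$ and $N>0$:

- if $l$ has finite index or $\lambda\cdot c\in A'+l^NM$, the formula $\lambda\cdot x\equiv\lambda\cdot c\pmod{l^N}$;
- otherwise, the formulas $\lambda\cdot x\not\equiv m\pmod{l^N}$ for all $m\in M$.

The group $G$ fixes the sets defined by formulas of the first kind, and permutes the formulas of the second kind. The set $p_l$ decides every congruence over $M$ modulo a power of $l$. By (C2), it decides those over $B'$ as $c$ does.

**Lemma 3.4.** *Every finite subset of $p_l$ has a solution in $M^n$.*

*Proof.* If $l$ has finite index, $c$ is a solution. Suppose that $l$ has infinite index. By $(*)$, multiplying a formula of $p_l$ and its modulus by a power of $l$ gives an equivalent formula of $p_l$. So we may assume that all our formulas have the same modulus $r=l^N$.

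Let $F\leqslant M/rM$ be the finite subgroup generated by the classes of the $c_i$ and of the parameters that occur. Put
$$\Lambda=\{\lambda\in\mathbb Z^n:\lambda\cdot c\in A'+rM\}.$$
The finite group $\mathbb Z^n/\Lambda$ is killed by $r$, so it embeds in $(\mathbb Z/r\mathbb Z)^n$.

Since $M$ is torsion-free, elements that are linearly independent in $M/lM$ are $\mathbb Z/r\mathbb Z$-independent in $M/rM$. Hence $M/rM$ contains a direct sum of infinitely many copies of $\mathbb Z^n/\Lambda$. One of these copies meets $F$ trivially. We obtain a homomorphism $h:\mathbb Z^n\to M/rM$ with $\ker h=h^{-1}(F)=\Lambda$.

Choose $y\in M^n$ such that $h(\lambda)=\lambda\cdot y+rM$ for all $\lambda$. For $\lambda\in\Lambda$ we have $\lambda\cdot(c+y)\equiv\lambda\cdot c\pmod r$. For $\lambda\notin\Lambda$, the class of $\lambda\cdot(c+y)$ lies outside $F$. So $c+y$ is a solution. □

## 3.4 Gluing the partial types

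**Proposition 3.5.** *If (C1) and (C2) hold, then $\mathrm{tp}(c/AB)$ has a global extension invariant under the group $G$ of Assumptions 3.3.*

*Proof.* Passing to a subtuple preserves (C1) and (C2), and can only enlarge $G$. So by Remark 1.2 we may assume that $c$ is free over $\mathrm{div}(A')$.

Consider a finite subset of $p=p_<\cup\bigcup_lp_l$. Its inequalities $\lambda\cdot x>m$ give a finite system of strict inequalities $\lambda\cdot x>\bar m$ that has a solution in $V$. Since $\overline M\preceq V$, this system defines a non-empty open set $U\subseteq\overline M^{\,n}$. For each prime $l$ involved, Lemma 3.4 gives a solution $e_l$ of the formulas taken from $p_l$. With $N$ large enough, the tuple given by Lemma 3.2 satisfies the whole finite subset.

Thus $p$ is consistent. By Fact 3.1 and the properties noted in §§3.2–3.3, it generates a complete $G$-invariant global type extending $\mathrm{tp}(c/B')$. □

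## 3.5 Necessity of the conditions

**Lemma 3.6.** *Let $b\in M\setminus A'$, and let $e_l\in M$ for each prime $l$. Then some $b'>b$ in $M$ has the same cut as $b$ over $\mathrm{div}(A')$ and satisfies $b'\equiv e_l\pmod{l^N}$ for all $l$ and $N$.*

*Proof.* By purity, $b\notin\mathrm{div}(A')$. Hence $\bar a>\bar b$ for every $a>b$ in $\mathrm{div}(A')$. By Lemma 3.2, any finitely many of the conditions $x>b$, $x<a$ (for such $a$) and $x\equiv e_l\pmod{l^N}$ have a common solution. Saturation gives $b'$. □

**Lemma 3.7.** *Let $b,e\in M\setminus(A'+l^NM)$ satisfy $b\equiv e\pmod{l^{N-1}}$. Then $b+l^NM$ and $e+l^NM$ are conjugate under $\mathrm{Aut}(M/A)$.*

*Proof.* Take $b'$ from Lemma 3.6, with $e_l=e$ and $e_{l'}=b$ for $l'\neq l$. It suffices to show that $b$ and $b'$ have the same type over $A'$. By Fact 3.1, we need only compare them on formulas $kx\equiv a\pmod{l^K}$ with $k\neq0$ and $a\in A'$. Let $v$ be the $l$-adic valuation of $k$. If $K<v+N$, then $kb\equiv kb'\pmod{l^K}$. If $K\geqslant v+N$, then by $(*)$ neither $b$ nor $b'$ satisfies the formula. □

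**Proposition 3.8.** *If $c\downarrow^{\mathbf d}_AB$, then (C1) and (C2) hold. If $c\downarrow^{\mathbf{inv}}_AB$, then (C3) holds.*

*Proof.* Suppose that (C1) fails. Then some $\lambda\cdot c$ lies in an interval $[b_1,b_2]$ that has endpoints in $B'$ and misses $\mathrm{div}(A')$. Apply Lemma 3.6 to $b=b_2$, with $e_l=b_1$ for all $l$. By Fact 3.1, the resulting $b'>b_2$ equals $\sigma(b_1)$ for some $\sigma\in\mathrm{Aut}(M/A)$. The intervals $\sigma^j([b_1,b_2])$ are pairwise disjoint, so $b_1\leqslant\lambda\cdot x\leqslant b_2$ divides over $A$.

Suppose that (C2) fails. Then $\lambda\cdot c\equiv b\pmod{l^N}$ for some $\lambda$, some $l$ of infinite index and some $b\in B'\setminus(A'+l^NM)$. The set $b+l^{N-1}M$ is a union of $[M:lM]$ cosets of $l^NM$, and $[M:lM]\geqslant\kappa$ by saturation. Fewer than $\kappa$ of these cosets meet $A'$. By Lemma 3.7, all the others are conjugate to $b+l^NM$. So $\lambda\cdot x\equiv b\pmod{l^N}$ divides over $A$.

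Finally, let $p$ be an $\mathrm{Aut}(M/A)$-invariant global extension of $\mathrm{tp}(c/AB)$. Fix $l$ of finite index, $\lambda\in\mathbb Z^n$ and $N>0$. As $M/l^{N+1}M$ is finite, $p$ contains a formula $\lambda\cdot x\equiv b\pmod{l^{N+1}}$. By invariance, $\mathrm{Aut}(M/A)$ fixes the coset $b+l^{N+1}M$.

Suppose that $b\notin A'+l^NM$. Then $M\neq lM$, so we can choose $m\notin lM$. By Lemma 3.7, the fixed coset is conjugate to the different coset $b+l^Nm+l^{N+1}M$, a contradiction. Hence $p$ contains $\lambda\cdot x\equiv a\pmod{l^N}$ for some $a\in A'$, and $c$ satisfies this formula. This is (C3). □

## 3.6 Computation of forking

*Proof of Theorem 2.* The group in (1) has index at most $2^{\aleph_0}$ in $\mathrm{Aut}(M/A)$, because $\mathrm{acl}^{eq}(\varnothing)$ is countable. So (1) implies (2). Fact 1.1 gives (2) ⇒ (3) ⇒ (4), and Proposition 3.8 gives (4) ⇒ (5).

When $l$ has finite index, the cosets of $l^NM$ belong to $\mathrm{acl}^{eq}(\varnothing)$. So $G$ contains the group in (1), and Proposition 3.5 gives (5) ⇒ (1).

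If (C3) holds as well, then $G=\mathrm{Aut}(M/A)$, and Proposition 3.5 gives $c\downarrow^{\mathbf{inv}}_AB$. Conversely, $c\downarrow^{\mathbf{inv}}_AB$ implies (C1), (C2) and (C3) by Fact 1.1 and Proposition 3.8. □

Conditions (C1) and (C2) are checked one element of $C$ at a time, so we recover Hossain's reduction to dimension one.

**Corollary 3.9.** *We have $c\downarrow^{\mathbf f}_AB$ if and only if $\lambda\cdot c\downarrow^{\mathbf f}_AB$ for every $\lambda\in\mathbb Z^n$.*

*Remark 3.10.* Our wording differs from [Hos24, Theorem 4.4.1] in two places.

First, (C2) is printed there as an equality. It has to be read with $A'+C$ in place of $C$, as the case $c=0$ shows. It is then equivalent to our inclusion.

Second, (C3) is printed there as $C\subseteq A'+\bigcap_Nl^NM$. We follow [Hos23, Theorem 1] and [Hos24, Proposition 4.3.22], which have $C\subseteq\bigcap_N(A'+l^NM)$. The first form is too strong. For $M\succeq\mathbb Z$ and $A=B=\varnothing$, every $c$ satisfies (C1)–(C3), whereas $M\neq\mathbb Z+\bigcap_Nl^NM$ by saturation.

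# Bibliography

[Dol04] A. Dolich. Forking and independence in o-minimal theories. *J. Symbolic Logic*, 69:215–240, 2004.

[Fuc50] L. Fuchs. On the extension of the partial order of groups. *Amer. J. Math.*, 72:191–194, 1950.

[HHM08] D. Haskell, E. Hrushovski and D. Macpherson. *Stable Domination and Independence in Algebraically Closed Valued Fields*. Cambridge University Press, 2008.

[Hos23] A. Hossain. Forking and invariant types in regular ordered Abelian groups. arXiv:2312.12279, 2023.

[Hos24] A. Hossain. *Forking in valued fields and related structures*. PhD thesis, Université Paris-Saclay, 2024. arXiv:2409.16393.

[PP07] Y. Peterzil and A. Pillay. Generic sets in definably compact groups. *Fund. Math.*, 193:153–170, 2007.

[Pru13] A. R. Pruss. Linear extensions of orders invariant under abelian group actions. arXiv:1309.7295, 2013.

[Sim11] P. Simon. On dp-minimal ordered structures. *J. Symbolic Logic*, 76:448–460, 2011.

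[Wei81] V. Weispfenning. Elimination of quantifiers for certain ordered and lattice-ordered abelian groups. *Bull. Soc. Math. Belg.*, 33:131–156, 1981.
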